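\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
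\newcommand{\dd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Optimal asymptotics for scalar shell interactions]{Optimal large mass asymptotics for Dirac operators with Lorentz scalar shell interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the three-dimensional Dirac operator with an attractive Lorentz scalar interaction on a closed $C^3$ surface. For large mass, we approximate all eigenvalues in the spectral gap by those of a Dirac operator on the surface, uniformly in the index and in the coupling constant. This gives the optimal remainders in the eigenvalue asymptotics and in the Weyl law of Holzmann, Ourmi\`eres-Bonafos and Pankrashkin. For smooth surfaces the eigenvalues have complete expansions in odd powers of the mass, and the second Weyl term vanishes if the closed geodesics have measure zero.
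\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

A relativistic particle whose mass is modified in a thin layer around a closed surface $\Sigma\subset\RR^3$ is modelled by the operator
\[
A_{m,\tau}=-\rmi\alpha\cdot\nabla+m\beta+\tau\beta\delta_\Sigma
\]
in $L^2(\RR^3,\CC^4)$. Shell interactions were studied for spheres in \cite{DES} and for general surfaces in \cite{AMV,BEHL,HOP}, among others; see the survey \cite{OP}, and \cite{HLV} for recent work on unbounded curves. We are concerned with the attractive case $m>0$, $\tau<0$, and with the eigenvalues in the gap $(-m,m)$ of the essential spectrum. Let $\cN_{m,\tau}$ be their number, counted with multiplicities, and put
\[
\mu=\frac{4|\tau|}{4+\tau^2},\qquad \eps=\frac{4-\tau^2}{4+\tau^2},\qquad k=\mu m,
\]
so that $k\le m$ and $\eps^2m^2+k^2=m^2$.

Holzmann, Ourmi\`eres-Bonafos and Pankrashkin \cite{HOP} discovered that for large $m$ these eigenvalues are described by the operator
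\begin{equation}\label{ups}
\Upsilon_\tau=(\dd+\rmi\theta\omega)^*(\dd+\rmi\theta\omega)-\eps^2M^2+\frac{1+\eps^2}{2}K,\qquad \theta=\frac{1+\eps}{2},
\end{equation}
in $L^2(\Sigma,\CC^2)$. Here $M$ and $K$ are the mean and Gauss curvatures, $\nu$ is the outer normal and $\omega=\sigma\cdot(\nu\times\dd\nu)$. For $\Sigma$ of class $C^4$ and fixed $\tau\neq-2$, their Theorem~4.1 and its corollaries give
\begin{align}
E_j(A_{m,\tau}^2)&=\eps^2m^2+E_j(\Upsilon_\tau\oplus\Upsilon_\tau)+\cO\Big(\frac{j\log m}{m}\Big),\quad j\le\cN_{m,\tau},\label{old}\\
\cN_{m,\tau}&=\frac{|\Sigma|}{\pi}k^2+\cO(m\log m).\label{oldweyl}
\end{align}
To our knowledge these are the best estimates available. The value $\tau=-2$ corresponds to the MIT bag model, whose large mass limit was found in \cite{ALTR} and was identified in \cite{MOP}, in all dimensions, with the intrinsic Dirac operator of $\Sigma$.

We determine the true size of both remainders. Let $\Sigma$ be of class $C^3$ and let $\tau<0$ be arbitrary. There are constants $C$ and $k_0$, depending on $\Sigma$ only, such that the following holds for $k\ge k_0$ and $j\le\cN_{m,\tau}$.
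\begin{itemize}
\item[(A)] With the explicit Dirac operator $D_{m,\tau}$ on $\Sigma$ defined in \eqref{DL},
\[
\big|E_j(A_{m,\tau}^2)-E_j(D_{m,\tau}^2)\big|\le Cj/k^2 .
\]
In particular, the error stays bounded up to the edge of the gap.
\item[(B)] One has
\[
\big|E_j(A_{m,\tau}^2)-\eps^2m^2-E_j(\Upsilon_\tau\oplus\Upsilon_\tau)\big|
\le C\Big(\frac{j^{3/2}}{m(|\eps|m+\sqrt j\,)}+\frac{j}{k^2}\Big).
\]
For fixed $\tau\neq-2$ the remainder in \eqref{old} is thus $\cO(j^{3/2}m^{-2})$.
\item[(C)] The Weyl law holds in the form $\big|\cN_{m,\tau}-|\Sigma|k^2/\pi\big|\le Ck$.
\end{itemize}
If $\Sigma$ is $C^\infty$ and $\tau$ is fixed, more can be said.
\begin{itemize}
\item[(D)] For $\tau\ne-2$, the $j$-th positive eigenvalue of $A_{m,\tau}$ has a complete asymptotic expansion in the powers $m,m^{-1},m^{-3},\dots$
\item[(E)] If the closed geodesics of $\Sigma$ have measure zero, then the remainder in \eqref{oldweyl} is $o(m)$.
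\item[(F)] For the sphere, the remainders in (A) and (C) and each of the two terms in (B) are attained up to constant factors.
\end{itemize}

As in \cite{HOP}, and earlier in \cite{EY} for Schr\"odinger operators, we use tubular coordinates and project onto the transverse ground states. Three further ingredients lead to the optimal bounds. First, we keep the first-order structure in Section~\ref{sec2}. The tangential part of $A_{m,\tau}$ anticommutes with $\alpha\cdot\nu$, a fact familiar from boundary problems \cite{HMR,MOP}, and so it commutes with the projection. Second, a Hardy inequality for the orthogonal complement allows us to work in a neighborhood of fixed width. Third, a Foldy--Wouthuysen type rotation removes the term of order $1/m$. The last two steps are carried out in Section~\ref{sec3}, which proves (A)--(C). Section~\ref{sec4} contains (D) and (E), and Section~\ref{sec5} contains (F). Surfaces less regular than $C^3$ are not treated here.

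\subsection{Notations}

We use the Pauli matrices $\sigma_j$ and the Dirac matrices
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}.
\]
Functions are $\CC^4$-valued unless stated otherwise, and $\|\cdot\|$, $\langle\cdot,\cdot\rangle$ refer to the relevant $L^2$ space. For a Hermitian form $\ft$ we write $\ft[f]=\ft(f,f)$. For a lower semibounded operator or form, $E_j(\cdot)$ is the $j$-th min-max value and $\cN(\cdot,E)$ is the number of these values in $(-\infty,E)$. In Sections~\ref{sec2} and~\ref{sec3}, the letter $C$ and the symbol $\cO$ stand for constants depending only on $\Sigma$, unless $\tau$ or $j$ is said to be fixed.

\section{Variational approach}\label{sec2}

\subsection{Definition of the operator}

Let $\Omega_+\subset\RR^3$ be a bounded domain with $C^3$ boundary $\Sigma$, and let $\Omega_-=\RR^3\setminus\overline{\Omega_+}$. Put $S=\dd\nu$, $M=\frac12\tr S$, $K=\det S$ and
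\[
\Gamma=\alpha\cdot\nu,\qquad \cB=-\rmi\beta\Gamma .
\]
The matrices $\beta,\Gamma,\cB$ are pairwise anticommuting Hermitian involutions. The operator $A=A_{m,\tau}$ acts as $-\rmi\alpha\cdot\nabla+m\beta$ on the functions $u=(u_+,u_-)\in H^1(\Omega_+)\oplus H^1(\Omega_-)$ with
\[
\cB(u_+-u_-)=\tfrac\tau2(u_++u_-)\quad\text{on }\Sigma .
\]
It is self-adjoint, its essential spectrum is $\RR\setminus(-m,m)$, and its discrete spectrum is finite \cite[Theorem~3.4 and Section~4]{BEHL}. Charge conjugation shows that the eigenvalues are symmetric about $0$, with multiplicities, and changing the sign of $u_-$ shows that $A_{m,\tau}$ and $A_{m,4/\tau}$ are unitarily equivalent \cite[Theorem~2.3]{HOP}. Note that $E_j(A^2)<m^2$ exactly for $j\le\cN_{m,\tau}$.

Set
\[
R_\pm=a\pm b\cB,\qquad a=\frac{2}{\sqrt{4+\tau^2}},\qquad b=\frac{|\tau|}{\sqrt{4+\tau^2}}.
\]
The transmission condition says that $u_+=R_-g$ and $u_-=R_+g$ for some $g$, namely $g=(u_++u_-)/(2a)$. This includes the case $\tau=-2$. We have
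\begin{equation}\label{R}
R_\pm^2=1\pm\mu\cB,\qquad R_\pm XR_\pm=\eps X\ \text{ whenever }X\cB=-\cB X .
\end{equation}

\subsection{Tangential operators}

Choose $\delta_0>0$ so that $(s,t)\mapsto s+t\nu(s)$ is a diffeomorphism of a neighborhood of $\Sigma\times[-\delta_0,\delta_0]$ onto its image, and so that its Jacobian $\varphi=1+2tM+t^2K$ lies in $[\frac12,2]$ for $|t|\le\delta_0$. For $u$ supported in the layer $|t|\le\delta_0$ put
\[
v(t)=(Uu)(t)=\varphi(\cdot,t)^{1/2}\,u(\cdot+t\nu),
\]
extended by zero to $t\in\RR$. Then $U$ is an isometry into $L^2(\Sigma\times\RR)$, and the transmission condition reads $v(0^\pm)=R_\pm g$. As $\nabla=\nu\partial_t+(1+tS)^{-1}\nabla_s$, the operator $A$ becomes
\begin{equation}\label{tub}
-\rmi\Gamma\partial_t+m\beta+T_t,\qquad
T_t=-\rmi\alpha\cdot(1+tS)^{-1}\Big(\nabla_s-\frac{\nabla_s\varphi}{2\varphi}\Big)+\rmi\frac{\partial_t\varphi}{2\varphi}\Gamma .
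\end{equation}
The operators $T_t:H^1(\Sigma)\to L^2(\Sigma)$ depend smoothly on $t$. Put $W_t=-\rmi\Gamma\,\partial_tT_t$ and
\begin{align*}
T&=T_0=-\rmi\alpha\cdot\nabla_s+\rmi M\Gamma,\\
W&=W_0=\Gamma\,\alpha\cdot(S\nabla_s+\nabla_sM)+K-2M^2 .
\end{align*}

\begin{lem}\label{alg}
The operators $T_t$ and $W_t$ are symmetric. Moreover, $T_t$ anticommutes with $\beta$ and $\Gamma$ and commutes with $\cB$, while $W_t$ commutes with $\beta$ and anticommutes with $\Gamma$ and $\cB$.
\end{lem}

\begin{proof}
Both $A$ and $-\rmi\Gamma\partial_t+m\beta$ are symmetric on products $\eta(t)f(s)$ supported away from $t=0$. Hence $T_t$ is symmetric for $t\ne0$, and for $t=0$ by continuity. It obviously anticommutes with $\beta$. Along the principal directions $e_1,e_2$, with curvatures $\kappa_1,\kappa_2$, one has $\partial_{e_i}\Gamma=\kappa_i\,\alpha\cdot e_i$, and $\alpha\cdot e_i$ anticommutes with $\Gamma$. Therefore
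\[
T_t\Gamma+\Gamma T_t=-\rmi\sum_{i=1}^2\frac{\kappa_i}{1+t\kappa_i}+\rmi\frac{\partial_t\varphi}{\varphi}=0 .
\]
The other assertions follow from these.
\end{proof}

Being symmetric and elliptic with $C^1$ coefficients, $T$ is self-adjoint on $H^1(\Sigma)$. We equip this space with the equivalent norm
\[
\|f\|_1^2=\|Tf\|^2+\|f\|^2 .
\]

\subsection{Quadratic form for the square of the operator}

Let $\cV$ be the space of all $v\in L^2(\RR,H^1(\Sigma))\cap H^1(\RR\setminus\{0\},L^2(\Sigma))$ such that $v(0^\pm)=R_\pm g$ for some $g$. For $u\in\dom A$, $v\in\cV$ and $f\in H^1(\Sigma)$ define
\begin{align*}
\fq[u]&=\|Au\|^2-m^2\|u\|^2,\\
\fp[v]&=\|\partial_tv\|^2-k\big(\|v(0^+)\|^2+\|v(0^-)\|^2\big),\\
\fh_t[f]&=\|T_tf\|^2+\langle f,W_tf\rangle .
\end{align*}

\begin{lem}\label{form}
If $u\in\dom A$ is supported in the layer and $v=Uu$, then
\[
\fq[u]=\fp[v]+\int\fh_t[v(t)]\,\dd t .
\]
\end{lem}

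\begin{proof}
The spectral projectors of $T^2$ commute with $\cB$, so they preserve $\cV$. By approximation we may thus assume that $v$ takes values in a finite-dimensional subspace of $H^1(\Sigma)$. Expand the squared norm of \eqref{tub} applied to $v$. By Lemma~\ref{alg}, for $t\ne0$ the three cross terms are $2m\Re\langle\beta v,T_tv\rangle=0$ and
\begin{align*}
2m\Re\langle-\rmi\Gamma\partial_tv,\beta v\rangle&=m\,\partial_t\langle v,\cB v\rangle,\\
2\Re\langle-\rmi\Gamma\partial_tv,T_tv\rangle&=\partial_t\langle v,\rmi\Gamma T_tv\rangle+\langle v,W_tv\rangle .
\end{align*}
Integrate over $\RR\setminus\{0\}$ and use \eqref{R}. The first total derivative contributes
\[
m\langle g,\cB(R_-^2-R_+^2)g\rangle=-2k\|g\|^2=-k\big(\|v(0^+)\|^2+\|v(0^-)\|^2\big).
\]
The second contributes nothing, because $R_-\Gamma TR_-=\eps\Gamma T=R_+\Gamma TR_+$.
\end{proof}

If $u$ vanishes near $\Sigma$, then $\fq[u]=\|\nabla u\|^2$. For any real Lipschitz function $\zeta$ one has the IMS formula
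\begin{equation}\label{ims}
\fq[u]=\fq[u\cos\zeta]+\fq[u\sin\zeta]-\big\||\nabla\zeta|u\big\|^2 ,
\end{equation}
which follows by expanding $A(\chi u)=\chi Au-\rmi(\alpha\cdot\nabla\chi)u$. Identity \eqref{global} below is \cite[Proposition~3.1]{HOP}; we need it for all $\tau<0$.

\begin{lem}
With $\Delta$ the Laplace--Beltrami operator of $\Sigma$, one has, in the sense of forms,
\begin{equation}\label{H}
T^2+W=H:=-\Delta+K-M^2 .
\end{equation}
For all $u\in\dom A$,
\begin{equation}\label{global}
\fq[u]=\int_{\RR^3\setminus\Sigma}|\nabla u|^2+\int_\Sigma(M-k)|u_+|^2-\int_\Sigma(M+k)|u_-|^2 .
\end{equation}
\end{lem}

\begin{proof}
For $u$ supported in the layer, an integration by parts in $t$ gives
\[
\int_{\RR^3\setminus\Sigma}|\nabla u|^2+\int_\Sigma M\big(|u_+|^2-|u_-|^2\big)=\|\partial_tv\|^2+\int\tilde\fh_t[v(t)]\,\dd t,
\]
where
\[
\tilde\fh_t[f]=\int_\Sigma\Big|(1+tS)^{-1}\Big(\nabla_sf-\frac{\nabla_s\varphi}{2\varphi}f\Big)\Big|^2+\frac{K-M^2}{\varphi^2}|f|^2 .
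\]
Take $v=\eta(t)f(s)$ supported away from $t=0$ and compare with Lemma~\ref{form}. We get $\tilde\fh_t=\fh_t$, which for $t=0$ is \eqref{H}. Now Lemma~\ref{form} gives \eqref{global} for $u$ supported in the layer. The general case follows since both sides of \eqref{global} obey \eqref{ims}.
\end{proof}

\section{Discrete spectrum in the large mass limit}\label{sec3}

\subsection{Effective operators on the shell}

In $L^2(\Sigma,\CC^4)$ consider
\begin{equation}\label{DL}
D=D_{m,\tau}=T+\beta\Big(\eps m+\frac{W}{2m}\Big),\qquad L=L_\tau=T^2+\eps W .
\end{equation}
By the Kato--Rellich theorem, $L$ is self-adjoint on $\dom T^2$, and $D$ is self-adjoint on $H^1(\Sigma)$ once $m$ exceeds a constant depending on $\Sigma$.

\begin{lem}\label{equiv}
One has $\Gamma L\Gamma=\Upsilon_\tau\oplus\Upsilon_\tau$.
\end{lem}

\begin{proof}
We have $\Gamma\,\dd(\Gamma f)=\dd f+\rmi\omega f$, where $\omega$ acts on both $\CC^2$ components of $f$, and $|\omega f|^2=(\kappa_1^2+\kappa_2^2)|f|^2=(4M^2-2K)|f|^2$. Hence
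\[
|\dd f+\rmi\theta\omega f|^2=(1-\theta)|\dd f|^2+\theta|\dd(\Gamma f)|^2-\theta(1-\theta)(4M^2-2K)|f|^2 .
\]
As $4\theta(1-\theta)=1-\eps^2$, formulas \eqref{ups} and \eqref{H} and Lemma~\ref{alg} give
\[
\Upsilon_\tau\oplus\Upsilon_\tau=(1-\theta)H+\theta\,\Gamma H\Gamma=T^2-\eps W=\Gamma L\Gamma.\qedhere
\]
\end{proof}

Let $\fl[f]=\|Tf\|^2+\eps\langle f,Wf\rangle$ be the form of $L$, and let
\begin{equation}\label{d}
\fd[f]:=\|Df\|^2-\eps^2m^2\|f\|^2=\fl[f]+\frac1m\Re\langle\beta Wf,Tf\rangle+\frac{\|Wf\|^2}{4m^2}.
\end{equation}
For large $m$, both $\ft=\fl$ and $\ft=\fd$ satisfy
\begin{equation}\label{gard}
\tfrac14\|f\|_1^2-C\|f\|^2\le\ft[f]\le C\|f\|_1^2 .
\end{equation}
The eigenvalues of $-\Delta$ grow linearly, so the min-max principle gives
\begin{equation}\label{rough}
\begin{gathered}
C^{-1}j-C\le E_j(\ft)\le Cj,\\
\big|E_j(\ft\pm\eta\|\cdot\|_1^2)-E_j(\ft)\big|\le C\eta j\quad\text{for }0\le\eta\le\tfrac18 .
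\end{gathered}
\end{equation}

We can now state the main result.

\begin{thm}\label{main}
There are $C,k_0>0$, depending only on $\Sigma$, such that the following holds for all $\tau<0$ and $m>0$ with $k\ge k_0$. Let either
\begin{itemize}
\item[(a)] $F_j=E_j(D^2)$ and $e_j=j/k^2$, or
\item[(b)] $F_j=\eps^2m^2+E_j(\Upsilon_\tau\oplus\Upsilon_\tau)$ and $e_j=\dfrac{j^{3/2}}{m(|\eps|m+\sqrt j\,)}+\dfrac j{k^2}$.
\end{itemize}
Then $E_j(A^2)\le F_j+Ce_j$ for all $j\in\NN$, and $E_j(A^2)\ge F_j-Ce_j$ for all $j\le\cN_{m,\tau}$.
\end{thm}

Before the proof we draw two consequences. Let $\lambda_j(m)$ denote the $j$-th positive eigenvalue of $A_{m,\tau}$.

\begin{cor}\label{fixed}
For fixed $\tau\ne-2$ and fixed $j$,
\[
\lambda_j(m)=|\eps|m+\frac{E_j(\Upsilon_\tau)}{2|\eps|m}+\cO(m^{-3})\quad\text{as }m\to+\infty .
\]
\end{cor}

\begin{proof}
For large $m$, part (b) shows that $2j\le\cN_{m,\tau}$ and $\ker A=\{0\}$. By the symmetry of the spectrum, $\lambda_j^2=E_{2j}(A^2)=\eps^2m^2+E_j(\Upsilon_\tau)+\cO(m^{-2})$.
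\end{proof}

\begin{cor}\label{weyl}
Uniformly in $\tau<0$ one has $\cN_{m,\tau}=|\Sigma|k^2/\pi+\cO(k)$ as $k\to+\infty$.
\end{cor}

\begin{proof}
The Weyl formula with sharp remainder holds for self-adjoint elliptic operators on closed manifolds whose coefficients have Lipschitz first derivatives \cite[Theorem~1.1]{Z}. The metric of $\Sigma$ is $C^2$, so the scalar Laplacian satisfies $\cN(-\Delta,E)=|\Sigma|E/(4\pi)+\cO(\sqrt E)$. By \eqref{H},
\[
\big|\fl[f]-\|\nabla_sf\|^2\big|\le C\|f\|\,\|f\|_1\le Cj^{-1/2}\|f\|_1^2+Cj^{1/2}\|f\|^2 ,
\]
and \eqref{rough} yields $E_j(L)=\pi j/|\Sigma|+\cO(\sqrt j\,)$. In part (b) we have $e_j\le2j/k$ for $k\ge1$. Thus
\begin{align*}
\pi j/|\Sigma|+C\sqrt j+Cj/k<k^2\quad&\Longrightarrow\quad j\le\cN_{m,\tau},\\
j\le\cN_{m,\tau}\quad&\Longrightarrow\quad \pi j/|\Sigma|-C\sqrt j-Cj/k<k^2 ,
\end{align*}
which proves the claim.
\end{proof}

\subsection{Comparison of the effective operators}

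In view of Lemma~\ref{equiv}, the next proposition reduces part (b) of Theorem~\ref{main} to part (a).

\begin{prop}
For large $m$ and all $j$,
\[
|E_j(\fd)-E_j(L)|\le \frac{Cj^{3/2}}{m(|\eps|m+\sqrt j\,)} .
\]
\end{prop}

\begin{proof}
By \eqref{d} and \eqref{rough} the left-hand side is at most $Cj/m$. It remains to bound it by $Cj^{3/2}/(|\eps|m^2)$ when $\eps\ne0$.

The operator $X=\beta T/(2\eps m)$ is skew-adjoint. The unitary operator $e^X$ commutes with $T^2$, so it preserves $\|\cdot\|_1$ and $\|f\|_2:=\|T^2f\|+\|f\|$. Put $w_1=(e^X-1)f$ and $w_2=w_1-Xf$. The middle term on the right of \eqref{d} equals $2\eps\Re\langle Xf,Wf\rangle$, hence
\[
\fd[f]-\fl[e^Xf]=\frac{\|Wf\|^2}{4m^2}-2\eps\Re\langle w_2,Wf\rangle-\eps\langle w_1,Ww_1\rangle .
\]
By the spectral theorem,
\begin{gather*}
\|w_1\|\le\|Xf\|,\qquad \|w_1\|_1\le\min\{2\|f\|_1,\|Xf\|_1\},\\
\|w_2\|\le\min\{2\|Xf\|,\|X^2f\|\}.
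\end{gather*}
So $\fd$ is unitarily equivalent to $\fl+\fr$, where the Hermitian form $\fr$ satisfies
\begin{equation}\label{r}
|\fr(f,f')|\le\frac Cm\|f\|_1\|f'\|_1,\qquad |\fr[f]|\le\frac{C}{|\eps|m^2}\|f\|_1\|f\|_2 .
\end{equation}
Let $\cE_j$ be spanned by the first $j$ eigenfunctions of $L$. For $f\in\cE_j$, \eqref{gard} and \eqref{rough} give $\|f\|_1\le C\sqrt j\,\|f\|$ and $\|f\|_2\le\|Lf\|+C\|f\|_1\le Cj\|f\|$. Testing $\fl+\fr$ on $\cE_j$ gives the upper bound for $E_j(\fd)$.

For the lower bound, \eqref{gard} and \eqref{rough} provide an integer $N$, depending only on $\Sigma$, such that $\fl[f]-E_j(L)\|f\|^2\ge\frac18\|f\|_1^2$ for $f\perp\cE_{Nj}$. Write any $f\in H^1(\Sigma)$ orthogonal to $\cE_{j-1}$ as $f'+f''$ with $f'\in\cE_{Nj}$ and $f''\perp\cE_{Nj}$. For large $m$, by \eqref{r},
\begin{align*}
(\fl+\fr)[f]-E_j(L)\|f\|^2&\ge\fr[f']+\tfrac1{16}\|f''\|_1^2-\frac Cm\|f'\|_1\|f''\|_1\\
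&\ge\fr[f']-\frac C{m^2}\|f'\|_1^2\ge-\frac{Cj^{3/2}}{|\eps|m^2}\|f\|^2 .
\end{align*}
The min-max principle completes the proof.
\end{proof}

The rest of the section proves part (a).

\subsection{Transverse ground states}

Fix $C_0>0$ and $\delta\in(0,\delta_0)$ such that
\begin{equation}\label{delta}
\fh_t[f]\ge\tfrac12\|f\|_1^2-C_0\|f\|^2\ \text{ for }|t|\le\delta,\qquad C_0\delta^2\le\tfrac1{50}.
\end{equation}
Since $1/t$ is not integrable at $0$, there are $\delta'\in(0,\delta)$ and a smooth even function $\zeta:\RR\to[0,\frac\pi2]$ with
\[
\zeta=0\ \text{ for }|t|\le\delta',\qquad \zeta=\tfrac\pi2\ \text{ for }|t|\ge\delta,\qquad |\zeta'(t)|\le\frac1{10|t|}.
\]
We also regard $\zeta$ as a function on $\RR^3$, through the distance to $\Sigma$. These choices depend only on $\Sigma$. Assume $k\ge1/\delta'$, redefine $\fh_t:=\fh_0$ for $|t|>\delta$, and put $\fh[v]=\int_\RR\fh_t[v(t)]\,\dd t$.

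Define $J:L^2(\Sigma)\to L^2(\Sigma\times\RR)$ by
\[
(Jf)(t)=\sqrt k\,e^{-k|t|}R_\pm f\quad\text{for }\pm t>0 .
\]
By \eqref{R} it is an isometry. By Lemma~\ref{alg}, both $J$ and $J^*$ commute with $T$, and $J$ maps $H^1(\Sigma)$ into $\cV$. Integration by parts gives
\begin{equation}\label{pJ}
\fp(Jf,v)=-k^2\langle Jf,v\rangle .
\end{equation}

\begin{lem}\label{hardy}
If $r\in\cV$ and $J^*r=0$, then
\[
\int_\RR\frac{\|r(t)\|^2}{t^2+k^{-2}}\,\dd t\le5\,\fp[r].
\]
\end{lem}

\begin{proof}
Let $r(0^\pm)=R_\pm g$ and $f_0=g/\sqrt k$. Then $r_0=r-Jf_0$ vanishes at $t=0^\pm$, and \eqref{pJ} gives
\[
\|\partial_tr_0\|^2=\fp[r_0]=\fp[r]-k^2\|f_0\|^2 .
\]
By Hardy's inequality for $r_0$, the square root of the integral is at most $2\|\partial_tr_0\|+k\|f_0\|\le(5\,\fp[r])^{1/2}$.
\end{proof}

\begin{lem}\label{block}
For $f\in H^1(\Sigma)$ and $r\in\cV$ with $J^*r=0$,
\begin{gather}
\big|\fh[Jf]-\fd[f]\big|\le Ck^{-2}\|f\|_1^2,\label{diag}\\
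|\fh(Jf,r)|\le\frac Ck\|f\|_1\Big(\fp[r]+\int_\RR\|r(t)\|_1^2\,\dd t\Big)^{1/2}.\label{off}
\end{gather}
\end{lem}

\begin{proof}
Let a dot denote the $t$-derivative at $0$. As bounded forms on $H^1(\Sigma)$,
\[
\fh_t-\fh_0=\cO(|t|),\qquad \fh_t-\fh_0-t\dot\fh=\cO(t^2)\qquad\text{for all }t\in\RR .
\]
Lemma~\ref{alg}, \eqref{R} and the identity $\cB\dot T=\beta W$ give
\begin{align*}
\fh_0[R_\pm f]&=\fl[f]\pm\mu\langle\cB Tf,Tf\rangle,\\
\dot\fh[R_\pm f]&=2\Re\langle\dot Tf,Tf\rangle+\eps\langle f,\dot Wf\rangle\pm2\mu\Re\langle\beta Wf,Tf\rangle .
\end{align*}
The integrals of $1$, $|t|$ and $t^2$ against $ke^{-2k|t|}\dd t$ are $1$, $\frac1{2k}$ and $\frac1{2k^2}$, and odd terms drop out. Hence
\[
\fh[Jf]=\fl[f]+\frac\mu k\Re\langle\beta Wf,Tf\rangle+\cO(k^{-2})\|f\|_1^2 .
\]
As $\mu/k=1/m$ and $m\ge k$, comparison with \eqref{d} proves \eqref{diag}.

Next, $\langle TJf,Tr\rangle=\langle Tf,TJ^*r\rangle=0$. Therefore
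\[
|\fh(Jf,r)|\le C\|f\|_1\int_\RR\sqrt k\,e^{-k|t|}\big(\|r(t)\|+|t|\,\|r(t)\|_1\big)\dd t .
\]
Now \eqref{off} follows from the Cauchy--Schwarz inequality, Lemma~\ref{hardy} and
\[
\int_\RR ke^{-2k|t|}(t^2+k^{-2})\,\dd t=\frac3{2k^2}.\qedhere
\]
\end{proof}

\subsection{Upper bound}

For $f\in H^1(\Sigma)$ let $u=U^{-1}(\cos\zeta\cdot Jf)\in\dom A$. The cut-off changes $Jf$ only for $|t|\ge\delta'$, so
\[
(1-e^{-2k\delta'})\|f\|^2\le\|u\|^2\le\|f\|^2 .
\]
By \eqref{pJ} we have $\fp[Jf]+k^2\|Jf\|^2=0$. Hence Lemma~\ref{form} and \eqref{diag} give
\begin{align*}
\|Au\|^2-\eps^2m^2\|u\|^2=\fq[u]+k^2\|u\|^2&\le\fh[Jf]+Ck^2e^{-2k\delta'}\|f\|_1^2\\
&\le\fd[f]+Ck^{-2}\|f\|_1^2 .
\end{align*}
Let $f$ run through the span of the first $j$ eigenfunctions of $\fd$. There $\|f\|_1^2\le Cj\|f\|^2$, and $|E_j(\fd)|\le Cj$. We obtain
\[
E_j(A^2)\le\eps^2m^2+E_j(\fd)+Cj/k^2=E_j(D^2)+Cj/k^2 .
\]

\subsection{Lower bound}

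\begin{lem}\label{low}
For $u\in\dom A$ let $f=J^*U(u\cos\zeta)$. Then $f\in H^1(\Sigma)$, $\|f\|\le\|u\|$ and
\[
\fq[u]\ge\fd[f]-Ck^{-2}\|f\|_1^2-k^2\|f\|^2 .
\]
\end{lem}

\begin{proof}
The first two claims are clear. The function $u_2=u\sin\zeta$ vanishes near $\Sigma$. Hardy's inequality along the normal segments and $\frac12\le\varphi\le2$ give
\[
\fq[u_2]=\|\nabla u_2\|^2\ge\frac1{16}\int_{|t|<\delta}\frac{|u_2|^2}{t^2}\,\dd x\ge\|\zeta'u_2\|^2 .
\]
Write $v=U(u\cos\zeta)=Jf+r$, so that $r\in\cV$ and $J^*r=0$. Note that $\|\zeta'u\|^2=\|\zeta'v\|^2+\|\zeta'u_2\|^2$. By \eqref{ims}, Lemma~\ref{form} and \eqref{pJ},
\begin{equation}\label{split}
\fq[u]\ge-k^2\|f\|^2+\fp[r]+\fh[Jf]+2\Re\,\fh(Jf,r)+\fh[r]-\|\zeta'v\|^2 .
\end{equation}
On the support of $\zeta'$ we have $|t|\ge\delta'\ge1/k$, so $\zeta'^2\le\frac1{50}(t^2+k^{-2})^{-1}$. By Lemma~\ref{hardy},
\[
\|\zeta'v\|^2\le2\|\zeta'r\|^2+2\|\zeta'Jf\|^2\le\tfrac15\fp[r]+Ce^{-2k\delta'}\|f\|^2 .
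\]
For $|t|\le\delta$ we have $t^2+k^{-2}\le2\delta^2$, and for $|t|>\delta$ we have $r=-Jf$. Hence $\|r\|^2\le10\delta^2\fp[r]+e^{-2k\delta}\|f\|^2$, and \eqref{delta} yields
\[
\fh[r]\ge\frac12\int_\RR\|r(t)\|_1^2\,\dd t-\tfrac15\fp[r]-C_0e^{-2k\delta}\|f\|^2 .
\]
Finally, by \eqref{off},
\[
2|\fh(Jf,r)|\le\tfrac12\fp[r]+\frac12\int_\RR\|r(t)\|_1^2\,\dd t+Ck^{-2}\|f\|_1^2 .
\]
Insert these three estimates and \eqref{diag} into \eqref{split}. The terms containing $r$ add up to $\frac1{10}\fp[r]\ge0$, and the lemma follows.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $\tilde\fd=\fd-Ck^{-2}\|\cdot\|_1^2$ with $C$ from Lemma~\ref{low}, and let $j\le\cN_{m,\tau}$. The span of the first $j$ eigenfunctions of $A^2$ contains a unit vector $u$ whose associated $f$ is orthogonal to the first $j-1$ eigenfunctions of $\tilde\fd$. Then
\[
0>E_j(A^2)-m^2\ge\fq[u]\ge\big(E_j(\tilde\fd)-k^2\big)\|f\|^2 .
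\]
So $E_j(\tilde\fd)-k^2$ is negative, and since $\|f\|\le1$ we may drop the factor $\|f\|^2$. By \eqref{rough},
\[
E_j(A^2)\ge\eps^2m^2+E_j(\tilde\fd)\ge E_j(D^2)-Cj/k^2.\qedhere
\]
\end{proof}

\section{Higher order asymptotics for smooth shells}\label{sec4}

In this section $\Sigma$ is $C^\infty$ and $\tau<0$ is fixed.

\subsection{Complete eigenvalue expansions}

\begin{thm}
Let $\tau\ne-2$ and $j\in\NN$. There are real numbers $c_{j,p}$ such that, for every $n\in\NN$,
\[
\lambda_j(m)=|\eps|m+\frac{E_j(\Upsilon_\tau)}{2|\eps|m}+\sum_{p=2}^n\frac{c_{j,p}}{m^{2p-1}}+\cO(m^{-2n-1}).
\]
\end{thm}

The proof is a formal series construction of the kind used for Robin Laplacians in \cite{HK}, combined with a parity argument.

\begin{proof}
Passing to $4/\tau$ if necessary, assume $\eps>0$. Put $h=1/k$, $t=hy$ and $\lambda=\eps/\mu$. By \eqref{tub}, $hA$ becomes $\sA+hT_{hy}$, with Taylor series $\sA+\sum_{p\ge1}h^p\sA_p$, where
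\[
\sA=-\rmi\Gamma\partial_y+\mu^{-1}\beta,\qquad \sA_p=\frac{y^{p-1}}{(p-1)!}\,\partial_t^{p-1}T_t\big|_{t=0}.
\]
Let $\cS$ consist of the functions which are smooth up to the boundary on $\Sigma\times\RR_\pm$ and rapidly decreasing with all derivatives. Let $\cS_\tau$ be the subspace defined by the transmission condition. In this proof $J$ is taken with $k=1$, and $J_+$ is its restriction to $\ker(\beta-1)$.

\emph{Step 1: the transverse operator.} Since $\rmi\Gamma=\cB\beta$, \eqref{R} gives
\[
(\pm\rmi\Gamma+\mu^{-1}\beta)R_\pm=\mu^{-1}R_\pm^2\beta R_\pm=\lambda R_\pm\beta,
\]
that is, $\sA J=\lambda J\beta$. At a fixed $s\in\Sigma$, $\sA$ is a self-adjoint one-dimensional Dirac operator with a point interaction \cite{GS}. The computations of Lemmas~\ref{form} and~\ref{hardy} show that $\sA^2\ge\mu^{-2}>\lambda^2$ on $\ker J^*$. So $\lambda$ is an isolated eigenvalue, and its eigenspace is the range of $J_+$. Locally in $s$, a smooth spin rotation makes $\sA$ independent of $s$, and the solutions of $\sA v=\lambda v$ on each half-line are combinations of $e^{\pm y}$. Therefore $\sA-\lambda$ maps $\cS_\tau\cap\ker J_+^*$ bijectively onto $\cS\cap\ker J_+^*$.

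The unitary involution $(\cP v)(y)=\beta v(-y)$ preserves $\cS_\tau$, and
\[
\cP\sA=\sA\cP,\qquad \cP\sA_p=(-1)^p\sA_p\cP,\qquad \cP J_+=J_+ .
\]
Moreover $J^*\sA_2J=\frac\mu2\beta W$. Hence, for smooth $F$ with $\beta F=F$,
\begin{equation}\label{two}
(\sA-\lambda)\frac{JTF}{2\lambda}=-\sA_1JF,\qquad J_+^*\Big(\sA_1\frac{JTF}{2\lambda}+\sA_2JF\Big)=\frac{LF}{2\lambda}.
\end{equation}

\emph{Step 2: formal solution.} Let $E=E_j(\Upsilon_\tau)$ and $\cE=\ker(L-E)\cap\ker(\beta-1)$. By Lemma~\ref{equiv}, $\dim\cE$ is the multiplicity of $E$ for $\Upsilon_\tau$. We construct linear maps $\Psi_n:\cE\to\cS_\tau$ and $\sM_n:\cE\to\cE$ such that $\cP\Psi_n=(-1)^n\Psi_n$, $\sM_n=0$ for odd $n$, and
\begin{equation}\label{rec}
(\sA-\lambda)\Psi_n=\sum_{p=1}^n\big(\Psi_{n-p}\sM_p-\sA_p\Psi_{n-p}\big).
\end{equation}
By Step 1, equation number $n$ has a solution of the required parity if $J_+^*$ annihilates its right-hand side. For odd $n$ this is automatic, as the right-hand side is odd under $\cP$. Start with $\Psi_0=J|_\cE$, $\Psi_1=JT|_\cE/(2\lambda)$ and $\sM_2=E/(2\lambda)$. By \eqref{two}, equation $1$ holds and equation $2$ is solvable.

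Let $n\ge4$ be even, and suppose that the preceding equations hold. For a linear map $F:\cE\to C^\infty(\Sigma)$ with $\beta F=F$, add $JF$ to $\Psi_{n-2}$ and $JTF/(2\lambda)$ to $\Psi_{n-1}$. By \eqref{two} this preserves the preceding equations and the parities. The solvability condition for equation $n$ takes the form
\[
(2\lambda)^{-1}(L-E)F=\sM_n+(\text{a known map with smooth values in }\ker(\beta-1)).
\]
Choose $\sM_n$ so that the right-hand side has range orthogonal to $\cE$. Then a solution $F$ exists, and it has smooth values by ellipticity. Each $\Psi_n$ is modified at most once, so the construction is complete.

Put $\Psi=\sum h^n\Psi_n$ and $\sM=\lambda+\sum h^n\sM_n$. By parity, $\sG=\Psi^*\Psi=1+\cO(h^2)$ is a formal series in $h^2$. The series $\sG\sM=\Psi^*(\sA+\sum h^p\sA_p)\Psi$ is Hermitian. Hence
\[
\sH=\sG^{1/2}\sM\sG^{-1/2}=\lambda+\frac{E}{2\lambda}h^2+\dots
\]
is a Hermitian formal series in $h^2$.

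\emph{Step 3: conclusion.} Let $n\ge2$. Truncate $\Psi\sG^{-1/2}$ and $\sH$ at order $h^n$, multiply the former by $\cos\zeta(hy)$, and return to the original variables. This gives maps $\Psi_h:\cE\to\dom A$ and a Hermitian matrix polynomial $\sH_n$ with
\[
\Psi_h^*\Psi_h=1+\cO(h^{n+1}),\qquad hA\Psi_h-\Psi_h\sH_n(h^2)=\cO(h^{n+1}).
\]
By Corollary~\ref{fixed}, the operator $hA$ has exactly $\dim\cE$ eigenvalues of the form $\lambda+Eh^2/(2\lambda)+o(h^2)$, namely the $h\lambda_i(m)$ with $E_i(\Upsilon_\tau)=E$. The rest of its spectrum lies at distance at least $ch^2$ from them, for some $c>0$. If $\Pi$ is the spectral projector of this group, then $(1-\Pi)\Psi_h=\cO(h^{n-1})$. So these eigenvalues agree, in increasing order, with those of $\sH_n(h^2)$ up to $\cO(h^{n-1})$. By Rellich's theorem the ordered eigenvalues of $\sH_n(z)$ are convergent power series for small $z\ge0$. As $n$ is arbitrary, $h\lambda_j(m)$ has an asymptotic expansion in powers of $h^2$.
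\end{proof}

\subsection{The second Weyl term}

\begin{thm}\label{twoterm}
If the periodic points of the geodesic flow have measure zero in $S^*\Sigma$, then
\[
\cN_{m,\tau}=\frac{|\Sigma|}{\pi}k^2+o(k)\quad\text{as }m\to+\infty .
\]
\end{thm}

We first reduce the count to an operator independent of $m$. Let $\Lambda_\pm\ge0$ be the Dirichlet-to-Neumann maps for harmonic functions in $\Omega_\pm$, decaying at infinity in the unbounded case, and put
\[
Q=\tfrac12R_-(\Lambda_++M)R_-+\tfrac12R_+(\Lambda_--M)R_+ .
\]

\begin{lem}\label{dtn}
For every smooth $\Sigma$ and all $m>0$ one has $\cN_{m,\tau}=\cN(Q,k)$.
\end{lem}

\begin{proof}
The number $\cN_{m,\tau}$ is the maximal dimension of a subspace on which $\fq$ is negative definite. By \eqref{global} and the Dirichlet principle, $\fq[u]\ge2\langle g,(Q-k)g\rangle$ when $u$ has traces $R_\mp g$. On any finite-dimensional space of smooth $g$, equality is approached by the harmonic extensions cut off at a large distance.
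\end{proof}

Let $P=\sqrt{-\Delta}$. For a scalar classical pseudodifferential operator $B$ of order $0$, let $\langle B\rangle$ be $(2\pi)^{-2}$ times the integral of its principal symbol over $S^*\Sigma$. Under the hypothesis of Theorem~\ref{twoterm}, the theorem of Duistermaat and Guillemin \cite[Theorem~3.5]{DG} gives, for self-adjoint $B$,
\begin{equation}\label{dg}
\cN(P+B,k)=\frac{|\Sigma|}{4\pi}k^2-\langle B\rangle k+o(k).
\end{equation}
We need the version for matrices. Results of this type belong to the general theory of \cite{Iv}; we give a short derivation from \eqref{dg}.

\begin{lem}\label{sys}
Under the same hypothesis, let $B$ be a self-adjoint $d\times d$ matrix of classical pseudodifferential operators of order $0$. Then
\[
\cN(P+B,k)=\frac{d|\Sigma|}{4\pi}k^2-\langle\tr B\rangle k+o(k).
\]
\end{lem}

\begin{proof}
Let $\mathfrak A$ be the norm closure of the scalar classical operators of order $0$. The functional $\langle\cdot\rangle$ extends continuously to $\mathfrak A$. Let $\phi_i$ be an orthonormal eigenbasis of the scalar operator $P$, with eigenvalues $p_i$. For $Z\in C_c^\infty(\RR,\mathfrak A)$ put
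\[
I_k(Z)=\frac1{2\pi}\sum_i\int e^{\rmi t(k-p_i)}\langle\phi_i,Z(t)\phi_i\rangle\,\dd t .
\]
A unit interval near $p$ contains $\cO(1+p)$ of the $p_i$. Integrating by parts three times, we get $|I_k(Z)|\le Ck\|Z\|_{C^3}$ for $k\ge1$ and $Z$ supported in a fixed interval.

The family $G_B(t)=e^{\rmi tP}e^{-\rmi t(P+B)}$ solves $G_B'=-\rmi B(t)G_B$, where $B(t)=e^{\rmi tP}Be^{-\rmi tP}$. By Egorov's theorem, $B(t)$ is smooth in $t$ with entries in $\mathfrak A$, and hence so is $G_B(t)$. Let $\rho$ be a function with Fourier transform $\hat\rho\in C_c^\infty(\RR)$, and let $F(x)=\int_{-\infty}^x\rho$. Fourier inversion gives
\begin{gather}
\Tr\rho(k-P-B)=I_k(\hat\rho\,\tr G_B),\label{tr1}\\
\Tr F(k-P-B)-d\,\Tr F(k-P)=I_k\Big(\hat\rho\,\frac{\tr G_B-d}{\rmi t}\Big),\label{tr2}
\end{gather}
where the second trace in \eqref{tr2} is that of a scalar operator.

We claim that
\begin{equation}\label{Ik}
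I_k(Z)=\langle Z(0)\rangle k+o(k).
\end{equation}
By linearity and density it suffices to treat $Z=\hat\rho B$ with $B$ scalar and self-adjoint. Apply \eqref{tr2} to $zB$ with small real $z$. We have
\[
\frac{G_{zB}(t)-1}{\rmi t}=-\frac zt\int_0^tB(t')\,\dd t'+\cO(z^2)
\]
locally in $C^3$, and $\langle\phi_i,B(t')\phi_i\rangle=\langle\phi_i,B\phi_i\rangle$. So the right-hand side of \eqref{tr2} is $-zI_k(\hat\rho B)+\cO(z^2k)$. By \eqref{dg} the left-hand side is $-z\hat\rho(0)\langle B\rangle k+o(k)$. Divide by $zk$, let $k\to\infty$ and then $z\to0$. This proves \eqref{Ik}.

Now let $B$ be a matrix, and let $\rho$ be real and even with integral $1$. By \eqref{dg}, \eqref{tr2} and \eqref{Ik}, $\Tr F(k-P-B)$ has the asymptotics asserted in the lemma. The function $|F-1_{(0,\infty)}|$ is bounded and rapidly decreasing, so it is majorized by some $\rho_1$ with $\hat\rho_1\in C_c^\infty(\RR)$. Replace $F(x)$ and $\rho_1(x)$ by $F(Nx)$ and $\rho_1(Nx)$. By \eqref{tr1} and \eqref{Ik},
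\[
\big|\cN(P+B,k)-\Tr F\big(N(k-P-B)\big)\big|\le\Tr\rho_1\big(N(k-P-B)\big)\le Ck/N+o(k),
\]
with $C$ independent of $N$. As $N$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{twoterm}]
The operators $\Lambda_\pm-P$ are classical of order $0$, with principal symbols $\pm\big(\frac12\langle S\xi,\xi\rangle-M\big)$ for $|\xi|=1$; see \cite[Chapter~12, Proposition~C.1]{Ta}. Hence $Q=P+B$, where $B$ has order $0$. Using \eqref{R} and $\frac12(R_-PR_-+R_+PR_+)=P+b^2\cB[P,\cB]$, we find that its principal symbol for $|\xi|=1$ is
\[
-\rmi b^2\,\cB\,\partial_\xi\cB-\tfrac\mu2\langle S\xi,\xi\rangle\,\cB ,
\]
where $\partial_\xi$ is the derivative along $\Sigma$ in the direction $\xi$. This matrix is traceless, since $\tr\cB=0$ and $\tr\cB^2$ is constant. It remains to apply Lemmas~\ref{dtn} and~\ref{sys} with $d=4$.
\end{proof}

\section{Optimality of the remainders}\label{sec5}

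\begin{prop}
Let $\Sigma$ be the unit sphere.
\begin{itemize}
\item[(a)] For all $m>0$ and $\tau<0$ one has $\cN_{m,\tau}=4\lceil k-\frac12\rceil^2$. In particular, the upper and lower limits of $(\cN_{m,\tau}-4k^2)/k$ as $k\to+\infty$ are $4$ and $-4$.
\item[(b)] There is $c>0$ with the following property. For each $\tau<0$ there is $n_0$ such that, for $n_0\le n\le k-1$ and $j=4n(n+1)$, one has $j\le\cN_{m,\tau}$ and
\[
E_j(A^2)-\eps^2m^2-E_j(\Upsilon_\tau\oplus\Upsilon_\tau)\ge\frac{c\,j^{3/2}}{m(|\eps|m+\sqrt j\,)} .
\]
\item[(c)] Let $\tau<0$, $k=n+\frac12\ge k_0$ with $n\in\NN$, and $j=4n^2+1$. For both choices of $F_j$ in Theorem~\ref{main},
\[
E_j(A^2)-F_j\ge\frac14\ge\frac{j}{16k^2}.
\]
\end{itemize}
\end{prop}

Thus the remainder in Corollary~\ref{weyl} is optimal, and Theorem~\ref{twoterm} fails without its hypothesis. By (b), the remainder $\cO(j^{3/2}m^{-2})$ for fixed $\tau\ne-2$ is optimal both in $j$ and in $m$, and so is $\cO(m^{-3})$ in Corollary~\ref{fixed}. For $\tau=-2$ the optimal remainder is $\cO(j/m)$. By (c), the term $j/k^2$ is needed in both parts of Theorem~\ref{main}; in part (b) it is the dominant term when $\mu\to0$ with $k$ fixed.

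\begin{proof}
On the unit sphere $T_t=T/(1+t)$. Hence $W=\rmi\Gamma T$, $W^2=T^2$ and $\beta W=-\cB T$. The operator $-W$ is the spin-orbit operator $1+\sigma\cdot(x\times(-\rmi\nabla))$ acting on both $\CC^2$ components. Its eigenvalues are $\pm n$ with $n\in\NN$, each of multiplicity $4n$ \cite[Section~4.6]{Th}.

On spherical harmonics of degree $\ell$ one has $\Lambda_+=\ell$ and $\Lambda_-=\ell+1$. By \eqref{H},
\[
\ell+\tfrac12=\big(H+\tfrac14\big)^{1/2}=\big|W+\tfrac12\big|=|W|+\tfrac12\sgn W .
\]
Using \eqref{R} we obtain
\begin{align*}
L&=W^2+\eps W,\\
D^2-\eps^2m^2&=\Big(1+\frac1{4m^2}\Big)W^2+\eps W-\frac1m\cB W^2,\\
Q&=|W|+\tfrac12(\eps\sgn W-\mu\cB).
\end{align*}
On $\ker(|W|-n)$ the operators $\sgn W$ and $\cB$ are anticommuting involutions. So the eigenvalues of these three operators are, respectively,
\[
n^2\pm|\eps|n,\qquad n^2\Big(1+\frac1{4m^2}\Big)\pm n\varrho_n,\qquad n\pm\frac12,
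\]
where $\varrho_n=(\eps^2+n^2/m^2)^{1/2}$ and each value is counted $4n$ times.

(a) The eigenvalue $\ell+\frac12$ of $Q$ has multiplicity $4(2\ell+1)$ for $\ell=0,1,\dots$, and Lemma~\ref{dtn} applies.

(b) Part (a) gives $j\le\cN_{m,\tau}$, and $E_j(L)=n^2+|\eps|n$. Since $\varrho_i\le\max\{1,i/k\}$, all $i>n$ satisfy $i^2-i\varrho_i\ge n(n+1)\ge n^2+n\varrho_n$. Hence $E_j(D^2)\ge\eps^2m^2+n^2+n\varrho_n$. By Theorem~\ref{main}(a), the left-hand side in (b) is at least
\[
n(\varrho_n-|\eps|)-\frac{Cj}{k^2}\ge\frac{n^3}{m(2|\eps|m+n)}-\frac{8Cn^2}{k^2}.
\]
The first term on the right is at least $\mu^2n^3/(3k^2)$. For $n\ge n_0(\tau)$ it is therefore at least twice the second one, and the claim follows.

(c) By (a), $\cN_{m,\tau}=4n^2<j$, so $E_j(A^2)=m^2$. Furthermore,
\[
\varrho_n=\Big(1-\frac{k^2-n^2}{m^2}\Big)^{1/2}\le1-\frac n{2m^2}.
\]
So both $L$ and $D^2-\eps^2m^2$ have at least $4n(n+1)\ge j$ eigenvalues not exceeding $n^2+n=k^2-\frac14$. Thus $F_j\le m^2-\frac14$, while $j\le4k^2$.
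\end{proof}

\end{document}
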